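# Simultaneous-Decoding Rates for Compute–Forward in Quasi-Linear Time with a Polynomial Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver of a $K$-user multiple-access channel wishes to recover several linear combinations of the transmitted codewords. Lim, Feng, Pastore, Nazer and Gastpar established a simultaneous-decoding rate region for this problem, using exhaustive search at the encoders and the decoder. We show that the whole region can be achieved with $n(\log n)^{O(1)}$ operations, at a gap $n^{-3/13+\alpha}$ for any $\alpha>0$, and with error probability $\exp(-n^\beta)$. The exponent $3/13$ does not depend on the field, the number of users or the channel. The encoders depend only on the input distribution and the rates, so one code serves every receiver whose region contains the rates with this margin. Sequential decoding cannot do this, even with time sharing. The proof combines a polarization theorem for linear combinations decoded at unequal lags with an erasure theorem for nested Reed–Solomon codes.

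## I. Introduction

In compute–forward [2], a receiver decodes linear combinations of codewords. The gain comes from giving all users a common linear code, an idea due to Körner and Marton [3]. Nested linear codes with multicoding [4] extend it to nonuniform inputs. For $K$ users and any number of combinations, Lim, Feng, Pastore, Nazer and Gastpar [1, Theorem 1] proved that simultaneous decoding achieves a region $\mathscr R_{\rm joint}$. Sen, Lim and Kim [5] showed that it is optimal for the underlying ensemble in a two-user case, and Pastore et al. [6] carried it to continuous inputs.

These results rely on exhaustive search. Concatenation [7] gives polynomial time at a fixed gap $\delta$, but its cost is exponential in $1/\delta$. For one user, polar codes [8] have cost polynomial in $1/\delta$ [9], and large random kernels bring the block length down to $\delta^{-2-\alpha}$ [10], [11]. For several users, a common polar transform produces linear channels but loses part of the rate region [12], [13]. Monotone chain rules [14] and index alignment [15] repair this loss by giving the users different codes, whereas computation needs a shared one. The sequential decoder of [1, Theorem 2] is simpler than the simultaneous one, but it loses rate (Example 1). We know of no earlier codes that achieve $\mathscr R_{\rm joint}$ at a cost polynomial in $1/\delta$.

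This paper constructs such codes. The layout is the staircase of Hassani and Urbanke [16], who obtained universal single-user codes by staggering polar blocks and placing a Reed–Solomon code in each column. Our decoder lets different linear combinations advance through the staircase at different lags, and it changes basis as it goes. The main task is to prove that it never stalls. We show that polarization holds for every pattern of lags, and that the inequalities defining the region then force progress in some column.

Several tools are borrowed. Shaping follows Honda and Yamamoto [17], and the kernel analysis follows the pattern of [10], [11]. Errors are classified by rank as in [1], and a related chain of subspaces appears in [18]. The column argument uses the folded Wronskian of Guruswami and Kopparty [19]. Comparing a decoding front with its shift is familiar from threshold saturation [20].

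Section II states the problem, Section III gives the results, and Section IV proves the main theorem. Section V discusses what remains open.

Entropies and rates are in base $q$. We write $[n]=\{0,\dots,n-1\}$ and $\mathcal K=\{1,\dots,K\}$, and $\mathbf 1$ is the all-ones vector. When the coordinates of $\mathbb F_q^d$ are partitioned into classes, a vector is *pure* if it is supported in one class. A subspace is *split* if it is spanned by pure vectors. Its part in class $\gamma$ is $V^\gamma$. For $w\in\mathbb R^d$, define
$$E_w(t)=\operatorname{span}\{\mathbf e_k:w_k>t\},\qquad \phi_w(V)=\int_0^\infty\dim\big(V\cap E_w(t)\big)\,dt .$$
For integer $w$ the integral is a sum over $t=0,1,\dots$. For $C\subseteq B$,
$$\phi_w(B)-\phi_w(C)=\int_0^\infty\dim\frac{(B\cap E_w(t))+C}{C}\,dt. \tag{1}$$

## II. Problem Statement

We use the model of [1]. The channel $p(y|x_1,\dots,x_K)$ is memoryless, and the messages are independent and uniform. Encoder $k$ maps its message to a pair $(u_k^n,x_k^n)$, where $u_k^n\in\mathbb F_q^n$ is an injective function of the message. Injectivity forces $R_k\le1$. The receiver knows the channel and a nonzero matrix $\mathsf A$ over $\mathbb F_q$. It must recover $\sum_k a_ku_k^n$ for every row $a$ of $\mathsf A$.

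Fix a pmf $\prod_kp(u_k)$ on $\mathbb F_q^K$ and symbol mappings $x_k(u_k)$. We absorb the mappings into the channel, which becomes $p(y|u_1,\dots,u_K)$. The output alphabet $\mathcal Y$ is arbitrary. For a subspace $V\subseteq\mathbb F_q^K$, let
$$W_V=(b\cdot U)_{b\in V},\qquad h(V)=H(W_V|Y).$$

A *random code* is a code indexed by randomness known to all terminals. Complexity counts arithmetic operations in $\mathbb F_q$ and $\mathbb R$, given the channel likelihoods.

## III. Main Results

Let $\Pi$ be a partition of the users into classes. Users in one class will share a linear code. Let $\mathscr R_\Pi(\mathsf A)$ be the set of $R\in\mathbb R_+^K$ for which some split subspace $B\supseteq\operatorname{span}(\mathsf A)$ satisfies
$$h(B)-h(C)<\phi_s(B)-\phi_s(C)\quad\text{for all split }C\subsetneq B, \tag{2}$$
where $s_k=H(U_k)-R_k$. By (1), lowering rates does not leave the region.

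**Theorem 1 (Efficient compute–forward).** *Fix $q$, $K$ and $\alpha\in(0,3/13)$. There are $\beta>0$ and $n_0$ with the following property. Let $n\ge n_0$ and*
$$\delta=n^{-3/13+\alpha}.$$
*For every pmf $\prod_kp(u_k)$, partition $\Pi$ and $R\in[0,1]^K$, there is a random code of length $n$ and rates at least $R$ whose encoders depend only on these data. Call a channel and a matrix $\mathsf A$ admissible if $R+\delta\mathbf 1\in\mathscr R_\Pi(\mathsf A)$. Then:*

1. *For every admissible pair, there is a decoder whose error probability, averaged over the code, is at most $\exp(-n^\beta)$.*
2. *Encoding and decoding take $n(\log n)^{O(1)}$ operations in the worst case.*
3. *If $\mathcal Y$ is finite and $n\ge n_1(q,K,\alpha,|\mathcal Y|)$, then with probability at least $1-\exp(-n^\beta)$ a single realization of the code has error probability at most $\exp(-n^\beta)$ for all admissible pairs with output alphabet $\mathcal Y$.*

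The partition with one class covers the region of [1].

**Proposition 1.** $\mathscr R_{\rm joint}\subseteq\mathscr R_{\{\mathcal K\}}(\mathsf A)$.

The proof is in Appendix A. Together with part 3, it gives the following.

**Corollary 1.** *Let $R\in[0,1]^K$ and $0<\delta_0\le1$. Suppose that $R+\delta_0\mathbf 1\in\mathscr R_{\rm joint}$ at each of any number of receivers with finite output alphabet $\mathcal Y$. For every $\alpha>0$ and every $n\ge c\,\delta_0^{-13/3-\alpha}$, one deterministic code of rates at least $R$ serves all of them. It has quasi-linear complexity and error probability at most $\exp(-n^\beta)$ at each receiver. The constants $c,\beta$ depend only on $q,K,\alpha,|\mathcal Y|$.*

**Remark 1.** If $\Pi$ consists of singletons, (2) reduces to the usual conditions for independent codebooks. The choice of $\Pi$ can therefore enlarge the region for a given pmf. For $Y=U_1\oplus U_2$ with uniform inputs and $\mathsf A=\mathsf I$, singletons give $R_1+R_2<1$, while $\mathscr R_{\rm joint}$ is empty.

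**Remark 2.** The exponent $3/13$ cannot be replaced by a number above $1/2$, even for $K=1$ and unrestricted codes [21].

The next example shows that Theorem 1 cannot be obtained by implementing sequential decoding efficiently.

**Example 1.** Let $q=2$ and $K=3$, and let the rows of $\mathsf A$ span the even-weight subspace $B$. The output is $Y=(b,\ b\cdot X\oplus Z)$, where $b$ is uniform on $B\setminus\{0\}$ and $Z$ is Bernoulli with parameter below $1/2$. Put $c=1-H(Z)$.

For uniform inputs, $h(B)=2-c$, and $h(C)=1-c/3$ for each line $C\subset B$. Also, $\phi_s(B)$ is the sum of the two smallest $s_k$, and $\phi_s(B)-\phi_s(C)\ge\min_ks_k$. Hence Theorem 1 achieves the interior of
$$R_k\le 2c/3,\qquad R_j+R_k\le c\quad(j\ne k).$$
This is the capacity region. Indeed, any one message and the desired combinations determine the other two messages, so Fano's inequality gives both bounds.

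Let $\mathscr S$ be the closure of the union of the sequential regions of [1, Theorem 2] over all pmfs and mappings. If the vertex $(c/2)\mathbf 1$ were in the convex hull of $\mathscr S$, it would be in $\mathscr S$. By compactness it would then lie in the closure of a region whose defining inequalities come from one pmf and one set of mappings.

Sequential regions lie in $\mathscr R_{\rm joint}$ [1, Theorem 3]. Intersecting the decoded subspace with $\operatorname{span}(\mathbf e_3)$ and using (2) gives $R_1+R_2\le I(X_1,X_2;Y|X_3)$. By symmetry, the vertex forces all inputs to be uniform. The first combination $a$ to be decoded then has $H(a\cdot U|Y)\ge1-c/3$, so $R_k\le c/3$ for some $k$. Thus sequential decoding with time sharing misses this vertex.

## IV. Proof of Theorem 1

Throughout, $n$ is large, and implied constants depend only on $q,K,\alpha$. Put $\eta=\alpha/4$. Let $\ell$ be a large constant, as required in Appendices B and C, and put $\omega=\lceil\sqrt\ell\ln^2\ell\rceil$. Let $N=\ell^m$ be the largest power of $\ell^3$ with $\lceil N^\eta\rceil N^{13/6}\le n$. Define
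$$\theta=\lceil N^\eta\rceil,\quad Q=q^\theta,\quad J=N^{2/3},\quad M=\Big\lfloor\frac n{\theta JN}\Big\rfloor,\quad \Delta=N^{1/6+3\eta},\quad \varepsilon_N=\exp\big(-N^{\eta/(6\ln\ell)}\big).$$
Then $n=\Theta(N^{13/6+\eta})$, $M=\Theta(\sqrt N)$ and $\delta\ge N^{-1/2+4\eta}$. In particular,
$$M\delta\to\infty,\qquad J\delta/\Delta\to\infty. \tag{3}$$

Call user $k$ *idle* if $R_k+\delta\ge H(U_k)$, and then set $\sigma_k=\rho_k=0$. For the other users, set
$$\sigma_k=\lceil J(H(U_k)-R_k-2\delta/3)\rceil,\qquad \rho_k=\lceil J(R_k+\delta/3)\rceil.$$

Fix an admissible pair, and let $B$ satisfy (2) with $s_k=H(U_k)-R_k-\delta$. Every user in the support of $B$ has $s_k>0$, since otherwise $C=\{b\in B:b_k=0\}$ violates (2). These users are not idle, and $\sigma_k\ge J(s_k+\delta/3)$. By (1) and (2),
$$\phi_\sigma(B)-\phi_\sigma(C)\ge J\big(h(B)-h(C)+\delta/4\big)\quad\text{for all split }C\subsetneq B. \tag{4}$$
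In fact (4) holds with $\delta/3$. The spare margin is used for part 3.

### Codebook generation

A *kernel* is a matrix $G$ drawn uniformly from the invertible $\ell\times\ell$ matrices over $\mathbb F_q$ with two properties:

- **(G1)** No nonzero vector of weight at most two is annihilated by the first $\omega$ rows of $G$.
- **(G2)** The last $\omega$ columns of $G^{-1}$ have no all-zero row.

The *transform* of length $1$ is the identity. The transform of length $\ell^{j+1}$ first applies independent transforms of length $\ell^j$ to $\ell$ sub-blocks. For each $p\in[\ell^j]$, it then multiplies the vector of their $p$-th outputs by a fresh kernel. This gives outputs $\ell p,\dots,\ell p+\ell-1$.

Divide the first $\theta JNM$ channel uses into blocks of length $N$, and ignore the remaining ones. Label the blocks by a *lane* $i\in[J]$, an index $r\in[M]$ and a *thread* in $[\theta]$. Draw an independent transform for each block and each class of $\Pi$. Users in a class share it.

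Draw independent offsets $o_i$, uniform on the integers in $[iN/J,(i+1)N/J)$. The outputs of a block with label $(i,r)$ occupy *columns* $o_i+rN,\dots,o_i+rN+N-1$ of lane $i$. Identify $\mathbb F_q^\theta$ linearly with $\mathbb F_Q$. The $\theta$ threads of user $k$ then give one symbol $T_k(i,\tau)\in\mathbb F_Q$ in lane $i$ and column $\tau$.

Draw distinct points $a_0,\dots,a_{J-1}\in\mathbb F_Q$ uniformly. Every column $\tau\in[N,MN)$ meets all lanes. It therefore defines a polynomial $f_{k,\tau}$ of degree less than $J$ by $f_{k,\tau}(a_i)=T_k(i,\tau)$.

For pure $b$, write $T_b=\sum_kb_kT_k$ and $f_{b,\tau}=\sum_kb_kf_{k,\tau}$. Then $T_b$ is the transform of the corresponding combination of inputs.

In the *ideal model*, the tuples $(U_1,\dots,U_K,Y)$ are i.i.d. over channel uses and independent of the kernels, offsets and points. All posteriors below refer to this model. They are defined arbitrarily on null events.

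### Encoding

User $k$ fills the columns from left to right. In each lane and thread, it computes the conditional pmf of the next output given the earlier outputs of that block. For $\tau\notin[N,MN)$, it samples all entries from these pmfs. For $\tau\in[N,MN)$, it takes three steps.

1. Select the $\sigma_k+\rho_k$ lanes whose pmfs have the smallest total variation distance from uniform, summed over threads. Sample the other lanes from their pmfs.
2. Set the top $\sigma_k$ coefficients of $f_{k,\tau}$, counted from degree $J-1$, to uniform dithers. Set the next $\rho_k$ coefficients to message symbols if $\tau<(M-K)N$, and to further dithers otherwise.
3. Interpolate $f_{k,\tau}$ from these coefficients and the sampled values, and fill the selected lanes.

The dithers and the sampling randomness belong to the code. The user inverts its transforms and transmits the result.

For a user that is not idle, $u_k^n$ is the transmitted sequence with everything outside the blocks $r<M-K$ set to zero. These blocks contain all message columns, so the map is injective. By (3), the message has
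$$\theta\rho_k(M-K-1)N\ge nR_k$$
symbols over $\mathbb F_q$. An idle user takes $u_k^n$ to be the $q$-ary expansion of its message. It does not appear in $\mathsf A$.

### Decoding

The decoder's state is a *front*: a decreasing sequence $(P_\tau)$ of split subspaces of $B$. It holds estimates of $T_b(i,\tau)$ for all pure $b\in P_\tau$. Columns $\tau<N$ do not depend on the messages. So initially $P_\tau=B$ for $\tau<N$, and $P_\tau=0$ otherwise.

A *jump* is a column $\tau$ with $P_\tau\ne P_{\tau-1}$. There are at most $K$ jumps. The *leading* jumps are the first jump and those reached from it through gaps of less than $N$ between consecutive jumps.

If the first jump is at least $(M-K+1)N$, all blocks with $r<M-K$ are decoded, and the decoder outputs the desired combinations. Otherwise all leading jumps lie in $[N,MN)$. The decoder then examines each leading jump $\tau$ and class $\gamma$ for which $C=P_\tau^\gamma$ differs from $D=P_{\tau-1}^\gamma$.

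1. For each lane $i$ and $b\in D$, it computes the posterior of $T_b(i,\tau)$ in each thread. The conditioning is on that block's channel outputs, its kernels and its entries held in the front. It *accepts* $b$ if, in every thread, some value has posterior at least $1-\sqrt{\varepsilon_N}$, and it records these values. Let $\hat V_i$ be the span of $C$ and the accepted vectors.
2. For each subspace $D'$ with $C\subsetneq D'\subseteq D$, it tries to solve for the linear map $b\mapsto f_{b,\tau}$ on $D'$. The known data are this map on $C$, the values $f_{b,\tau}(a_i)$ for $b\in D'\cap\hat V_i$, and the top
$$\sigma(b)=\min\{\sigma_k:b_k\ne0\}$$
coefficients of $f_{b,\tau}$, which follow from the dithers.

As soon as one system has a unique solution, the decoder replaces $P_\tau^\gamma$ by $D'$ and starts a new round. If none has, it declares an error. There are at most $KMN$ rounds, and $O((MN)^K)$ possible fronts.

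### Analysis of the probability of error

A *source* is a pair $(X,S)$, where $X\in\mathbb F_q^d$, $d\le K$, and the coordinates of $X$ are partitioned into classes. For a split subspace $V$, put
$$\varepsilon_V=\max\Big\{\max_{b\in V}P_e(b\cdot X|S),\ \max_{v\in V^\perp}d_{\rm TV}\big((X,S),(X+v,S)\big)\Big\},$$
where $P_e$ is the least error probability of guessing from $S$. The *defect* of the source is $\min_V\varepsilon_V$. Its *type* is a fixed minimizer $V$, and its *codimension* is $d-\dim V$. A small defect means that, given $S$, the combinations in $V$ are nearly known and $X$ is otherwise nearly uniform.

Take $N$ independent copies of a source and transform each coordinate, using independent transforms for different classes. For $y\in\mathbb Z^d$, call coordinate $l$ *active* if $0\le y_l<N$. The *frontier source at $y$* is defined as follows.

- Its vector consists of output $y_l$ of each active coordinate $l$.
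- Its side information consists of $S^N$, the kernels, and all outputs of each coordinate $l$ with index less than $y_l$.
- Two active coordinates share a class if they did so originally and have equal $y_l$.

If no coordinate is active, the defect and codimension are zero.

The analysis rests on two lemmas, proved in Appendices C and D.

**Lemma 1 (Polarization at unequal lags).** *Fix a source and an integer vector $z\in[N,MN)^d$. Assign to each label $(i,r)$ the frontier source at $z-(o_i+rN)\mathbf 1$. With probability at least $1-\exp(-N^\eta)$ over the offsets:*

- *at most $\Delta$ labels have defect greater than $\varepsilon_N$;*
- *the sum of the codimensions is within $\Delta$ of $J\,H(X|S)$.*

**Lemma 2 (Progress in a column).** *Let $\nu$ be the number of subspaces of $\mathbb F_q^K$. Let $C\subsetneq D\subseteq\mathbb F_q^K$ and $C\subseteq V_i\subseteq D$ for $i\in[J]$. Suppose that*
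$$\sum_i\dim(D/V_i)+K^2\nu<\phi_\sigma(D)-\phi_\sigma(C). \tag{5}$$
*Then some subspace $D'$ with $C\subsetneq D'\subseteq D$ has the following property, except with probability $2KJ^2/Q$ over the points. The only $\mathbb F_q$-linear map $g:D'\to\mathbb F_Q[x]$ with*
$$g(C)=0,\qquad \deg g(b)<J-\sigma(b)\ \ (b\ne0),\qquad g(b)(a_i)=0\ \ (b\in D'\cap V_i) \tag{6}$$
*is zero.*

*Reduction to the ideal model.* Apply Lemma 1 to $X=U_k$ with no side information and $z=\tau$, for all $k$ and $\tau\in[N,MN)$. Condition on offsets for which its conclusions hold.

In each column, at least $JH(U_k)-2\Delta$ lanes have type $0$ and defect at most $\varepsilon_N$. By (3), this is at least $\sigma_k+\rho_k$ for a user that is not idle. In such a lane, each thread's conditional pmf has expected distance at most $\varepsilon_N$ from uniform. The lanes selected by the encoder therefore have expected total distance at most $\theta J\varepsilon_N$ in the ideal model.

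Given the sampled values, the prescribed coefficients are in bijection with the values in the selected lanes. So the encoder makes those values uniform. Summing over columns and users, the real and ideal arrays are within total variation $Kn\varepsilon_N$.

The decoder uses only the channel outputs, kernels, offsets, points, initial columns and top coefficients. The last two are functions of the arrays. It therefore suffices to bound its error probability in the ideal model.

*Every front admits progress.* Fix a nonterminal front. Let $\bar\tau$ be its last leading jump, and put $C^*=P_{\bar\tau}$. Choose pure vectors $b_1,\dots,b_d$ forming a basis of $B$ modulo $C^*$, and leading jumps $z_1,\dots,z_d$, such that
$$P_\tau=C^*+\operatorname{span}\{b_l:z_l>\tau\}\qquad(\tau<\bar\tau+N).$$
Every block that meets a leading jump ends before column $\bar\tau+N$. Thus $W_{C^*}$ is known throughout that block. The decoder's posteriors there are those of the frontier source in Lemma 1 for
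$$X=(b_l\cdot U)_l,\qquad S=(Y,W_{C^*}),\qquad H(X|S)=h(B)-h(C^*).$$
Condition on offsets for which Lemma 1 holds for every front.

The classes of these frontier sources correspond to the pairs $(\tau,\gamma)$ examined by the decoder. For such a pair and a lane $i$, consider the block containing column $\tau$. If its defect is at most $\varepsilon_N$, let $V_i$ be $P_\tau^\gamma$ plus the $(\tau,\gamma)$ part of its type, read in the basis $(b_l)$. Otherwise let $V_i=P_\tau^\gamma$. Types are split, so Lemma 1 gives
$$\sum_{\tau,\gamma}\sum_i\dim(P_{\tau-1}^\gamma/V_i)\le J\big(h(B)-h(C^*)\big)+(K+1)\Delta .$$
On the other hand, telescoping and (4) give
$$\sum_{\tau,\gamma}\big(\phi_\sigma(P_{\tau-1}^\gamma)-\phi_\sigma(P_\tau^\gamma)\big)=\phi_\sigma(B)-\phi_\sigma(C^*)\ge J\big(h(B)-h(C^*)\big)+J\delta/4 .$$
There are at most $K$ pairs, so by (3) one of them satisfies (5). The subspaces $V_i$ do not depend on the points $a_i$. Hence Lemma 2 applies to that pair.

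*Acceptance errors.* For every front, consider the decoder's tests when it is supplied with the true entries. In one thread, a wrong value reaches the threshold with probability at most $\sqrt{\varepsilon_N}$. If $b\in V_i$, the best guess errs with probability at most $\varepsilon_N$. By Markov's inequality, no value reaches the threshold with probability at most $\sqrt{\varepsilon_N}$.

Take a union bound over all fronts, lanes, threads and vectors. Outside an event of probability
$$n^{O(1)}\big(\exp(-N^\eta)+Q^{-1}+\sqrt{\varepsilon_N}\big), \tag{7}$$
Lemmas 1 and 2 hold in all the above instances, all accepted values are correct, and $\hat V_i\supseteq V_i$.

Now use induction on the rounds. The true polynomials solve each of the decoder's systems, so any unique solution is correct. The difference of two solutions satisfies (6), so at least one system has a unique solution. The decoder therefore terminates correctly. Expression (7) is at most $\exp(-n^\beta)$ for some $\beta>0$, which proves part 1. Part 2 is proved in Appendix E.

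*One code for all channels.* We quantize the channel, as in [22]. Let $\tilde p(y|u)$ be proportional to $\lceil np(y|u)\rceil$. Then $p\le(1+|\mathcal Y|/n)\tilde p$. So the error probability of any decoder under $p$ is at most $e^{|\mathcal Y|}$ times its error probability under $\tilde p$.

The entropies $h(V)$ change by $O(|\mathcal Y|n^{-1/2})=o(\delta)$. Hence (4) holds for $\tilde p$, and the decoder designed for $\tilde p$ obeys the bound of part 1. There are at most $\nu(n+1)^{q^K|\mathcal Y|}$ pairs $(\tilde p,B)$. Markov's inequality and a union bound prove part 3, after decreasing $\beta$. ∎

## V. Discussions

Theorem 1 makes the entire region of [1] achievable in quasi-linear time, with a polynomial gap and channel-independent encoders.

It falls short of the natural final statement, which would have gap $n^{-1/2+\alpha}$. Our block length is essentially the product of three factors: $N\approx\delta^{-2}$ for polarization, $J\approx\delta^{-4/3}$ to balance the columns, and $M\approx\delta^{-1}$ to absorb the ends of the staircase. We have not been able to remove the last two factors, or to prove that efficient codes need them.

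The construction is also randomized, and its constants grow quickly with $K$ and $1/\alpha$.

## Appendix A: Proof of Proposition 1

Let $R\in\mathscr R_{\rm joint}$, and let $B$ be the row span of the matrix in [1, Theorem 1]. The conditions of that theorem give, for each $C\subsetneq B$, a complement $V$ of $C$ in $B$ such that
$$\sum_{k\in\mathcal T}s_k>h(B)-h(C)$$
for every information set $\mathcal T$ of $V$.

Order the coordinates by increasing $s_k$, and put a basis of $V$ in echelon form. Its pivots form an information set $\mathcal T$. The row with pivot $k$ lies in $E_s(t)$ for all $t<s_k$, so $\phi_s(V)\ge\sum_{k\in\mathcal T}s_k$. Since $B=C\oplus V$, we also have $\phi_s(B)\ge\phi_s(C)+\phi_s(V)$. This proves (2). ∎

## Appendix B: One Polarization Step

Constants in this appendix depend only on $q$ and $K$.

A uniform matrix is invertible with probability more than $0.28$. Given invertibility, (G1) or (G2) fails with probability at most $(q^2\ell^2+\ell)q^{-\omega}$. So for large $\ell$, replacing $K$ independent uniform matrices by kernels increases any nonnegative expectation by a factor of at most $4^K$.

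For $t\in[\ell]^d$, the *child $t$* of a source is its frontier source at $t$ for the transform of length $\ell$. Write $G_u$ for row $u$ of the kernel of the relevant class, and $T_{l,u}=G_uX_l^\ell$. A *diagonal* is a set $(t+\mathbb Z\mathbf 1)\cap[\ell]^d$.

**Lemma 3.** *Let $\ell$ be sufficiently large, and let a source have defect $\varepsilon$ and type $V$.*

1. *Every child has a split subspace $V'$ with $\dim V'=\dim V$ and $\varepsilon_{V'}\le K\ell\varepsilon$.*
2. *On each diagonal, all but $O(\omega)$ children have defect at most $\min\{2K\ell^2\varepsilon^2,\exp(-\ln^3\ell)\}$.*

*Proof.* For a nonzero pure vector $b$, let $\operatorname{lo}(b)$ retain only those coordinates of its support on which $t_l$ is smallest. Define $\operatorname{hi}(b)$ likewise with the largest $t_l$. For any split $V$, put
$$V'=\operatorname{span}\{\operatorname{lo}(b):b\in V\text{ pure}\},\qquad V''=\operatorname{span}\{\operatorname{hi}(v):v\in V^\perp\text{ pure}\}.$$
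Both subspaces are split for the child. Echelon bases show that $\dim V'\ge\dim V$ and $\dim V''\ge\dim V^\perp$. Also $\operatorname{lo}(b)\cdot\operatorname{hi}(v)=0$, because either the supports are disjoint or the product equals $b\cdot v$. Hence $\dim V'=\dim V$ and $V''=V'^\perp$.

It suffices to bound the two terms in $\varepsilon_{V'}$ on these generators, at the cost of a factor $K$.

*The linear bound.* Let $b\in V$ be pure, and let $u$ be the smallest $t_l$ on its support. The child's combination $\operatorname{lo}(b)$ equals $G_u(b\cdot X^\ell)$ minus known terms. Guessing $b\cdot X$ in each copy gives error probability at most $\ell\varepsilon$.

Let $v\in V^\perp$ be pure, and let $u$ be the largest $t_l$ on its support. Let $c$ be column $u$ of $G^{-1}$. Adding $c_iv$ to copy $i$, for all $i$, leaves the child's side information unchanged and adds $\operatorname{hi}(v)$ to its vector. It changes the law by at most $\ell\varepsilon$. This proves part 1.

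*The quadratic bound.* Discard the at most $2\omega$ points of the diagonal at which some $t_l\notin[\omega,\ell-\omega)$. The first $\omega$ entries of $G(b\cdot X^\ell)$ are now known. By (G1) they correct one wrong guess, so the error probability is at most $\ell^2\varepsilon^2$.

For $v$, let $p$ be the law of $(X,S)$, and let $\bar p$ be its average over shifts by multiples of $v$. Then $\|p-\bar p\|_1\le2\varepsilon$. Telescoping twice gives
$$p^{\otimes\ell}=\bar p^{\otimes\ell}+\sum_{i\in[\ell]}\bar p^{\otimes i}\otimes(p-\bar p)\otimes\bar p^{\otimes(\ell-1-i)}+\xi,\qquad \|\xi\|_1\le2\ell^2\varepsilon^2.$$
For each $i$, (G2) lets us make $c_i=0$ by adding to $c$ a multiple of one of the last $\omega$ columns of $G^{-1}$. This does not alter the effect of the shift on the child. The $i$-th term of the sum is invariant under the modified shift, and so is $\bar p^{\otimes\ell}$. Only $\xi$ contributes to the distance, which is therefore at most $2\ell^2\varepsilon^2$.

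*The absolute bound.* We now choose a different $V$. For split $V$, write $X_V=(b\cdot X)_{b\in V}$ and
$$\Gamma_t(V)=\ell H(X_V|S)-\phi_t(V).$$
Moving $t$ by $u\mathbf 1$ subtracts $u\dim V$. So $\min_V\Gamma_t(V)$ is concave and piecewise linear along the diagonal, with at most $d$ breakpoints. Discard the $O(\omega)$ points within $\omega$ of a breakpoint. At any remaining $t$, a minimizer $V$ stays a minimizer at distance $\omega$ on both sides. Thus
$$\Gamma_t(C)-\Gamma_t(V)\ge\omega\,|\dim C-\dim V|\quad\text{for all split }C. \tag{8}$$

For split $C\subseteq D$, call a realization *$(C,D)$-typical* if
$$\big|-\log p(x_D^\ell|x_C^\ell,s^\ell)-\ell H(X_D|X_C,S)\big|\le\omega/2.$$
The single-letter information density $\imath$ is nonnegative and satisfies $\mathsf E\,q^{\imath}\le q^K$. By Bernstein's inequality, atypicality has probability $O(\exp(-c\omega^2/\ell))$, uniformly over sources.

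For the next two estimates, use independent uniform matrices in place of kernels. The *agreement space* of two sequences is the largest split subspace on which they agree.

First decode $X_V^\ell$. The side information gives $G_u(b\cdot X^\ell)$ for all pure $b\in V\cap E_t(u)$. Search for a sequence that matches these values and is $(C,V)$-typical for every split $C\subsetneq V$. There are at most $q^{\ell H(X_V|X_C,S)+\omega/2}$ typical competitors with agreement space $C$. Counting ranks in each class and row, each competitor matches with probability $q^{-\phi_t(V)+\phi_t(C)}$. By (8), some competitor matches with probability $O(q^{-\omega/2})$. Decoding $X_V^\ell$ gives all combinations in $V'$.

Next fix $(s^\ell,x_V^\ell)$, and let $\Lambda x^\ell=(T_{l,u})_{u\le t_l}$. Put
$$F_u=\operatorname{span}\{\mathbf e_l:t_l\ge u\},\qquad \phi^+=\phi_{t+\mathbf 1}=\phi_t+\dim .$$
The values of $\Lambda$ lie in a coset of
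$$\Omega=\bigoplus_u\{y\in F_u:y\perp V\cap F_u\},\qquad |\Omega|=q^{\phi^+(\mathbb F_q^d)-\phi^+(V)}.$$
Let $\mu$ be the conditional law of $X^\ell$, restricted to sequences that are $(V,C)$-typical for every split $C\supsetneq V$. Let $\mu_0$ be its mass.

Two sequences with agreement space $C$ collide under $\Lambda$ with probability $q^{\phi^+(C)-\phi^+(\mathbb F_q^d)}$. For $C\supsetneq V$, such pairs have $\mu\otimes\mu$ mass at most $q^{-\ell H(X_C|X_V,S)+\omega/2}$. Hence (8) gives
$$|\Omega|\ \mathsf E\sum_y(\Lambda\mu)(y)^2\le\mu_0^2+O(q^{-\omega/2}).$$
By Cauchy–Schwarz, $\Lambda\mu$ is within expected $L^1$ distance $O(q^{-\omega/4})$ of the uniform measure of mass $\mu_0$ on the coset. That measure is invariant under adding $\operatorname{hi}(v)$ to the child's vector, for every pure $v\in V^\perp$.

Restoring the atypical mass and returning to kernels, we obtain
$$\varepsilon_{V'}=O\big(\exp(-c\ln^4\ell)+q^{-\omega/4}\big)\le\exp(-\ln^3\ell).\qquad∎$$

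## Appendix C: Proof of Lemma 1

We use two elementary facts about a source.

**(F1)** *At most one $V$ has $\varepsilon_V<1/3$.* Suppose that $V$ and $\tilde V$ both do, and let $b\in V\setminus\tilde V$. Choose $v\in\tilde V^\perp$ with $b\cdot v\ne0$. Shifting by $v$ takes the success probability of the best guess of $b\cdot X$ from above $2/3$ to below $1/3$. This contradicts $\varepsilon_{\tilde V}<1/3$.

**(F2)** *$H(X|S)=d-\dim V+O(\sqrt{\varepsilon_V})$.* Add a uniform element of $V^\perp$ to $X$, and guess a basis of $V$ from $S$. This shows that the posterior of $X$ is within expected distance $(K+1)\varepsilon_V$ of the uniform pmf on a coset of $V^\perp$. Continuity of entropy gives the claim.

*A tree of frontier sources.* For $x\in\mathbb Z$ and $0\le j\le m$, consider the frontier source of length $\ell^j$ at
$$y^{(j)}(x)=\big\lfloor(z-x\mathbf 1)/\ell^{m-j}\big\rfloor,$$
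with entries clipped to $[-1,\ell^j]$. The set of active coordinates does not depend on $j$. A *node* of depth $j$ is a maximal interval of $x$ on which $y^{(j)}$ is constant and some coordinate is active. It has length at most $\ell^{m-j}$. There are $O(1)$ nodes of depth zero.

Knowing the first $\ell p$ outputs of a coordinate is equivalent to knowing its first $p$ outputs in each of the $\ell$ sub-blocks. Active coordinates use the same last-stage kernel exactly when they have the same original class and the same $p$. Thus, up to independent side information and relabeling, the source at depth $j+1$ is the child $y^{(j+1)}\bmod\ell$ of the source at depth $j$.

Before clipping, decreasing $x$ by $\ell^{m-j-1}$ adds $\mathbf 1$ to $y^{(j+1)}$. Each coordinate changes once in this period. So the children of a node lie on at most $K$ diagonals.

*A potential.* Give a node of defect $\varepsilon$ the value $\lambda=\ln(1/\varepsilon)+\ln^2\ell$, and put $\kappa=3\ln\ell$. Lemma 3 gives the following for large $\ell$.

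- Every child has $\lambda'\ge\lambda-\ln(K\ell)\ge(1-2/\ln\ell)\lambda$. Hence $\lambda'^{-\kappa}\le e^7\lambda^{-\kappa}$.
- Every nonexceptional child has $\lambda'\ge\max\{\ln^3\ell,\ 2\lambda-\ln^2\ell-\ln(2K\ell^2)\}\ge\frac32\lambda$. Hence $\lambda'^{-\kappa}\le\lambda^{-\kappa}/\ell$.

The sum over the children is at most $O(\omega)\lambda^{-\kappa}$, with a constant independent of $\ell$. Fix $\ell$ so large that this is at most $\ell^{1/2+\eta}\lambda^{-\kappa}$. Then
$$\sum_{\text{nodes of depth }j}\lambda^{-\kappa}=O\big(\ell^{j(1/2+\eta)}\big). \tag{9}$$
A leaf with defect above $\varepsilon_N$ has $\lambda<N^{\eta/\kappa}$. By (9), there are $O(N^{1/2+2\eta})$ such leaves.

Let $d_j(x)$ be the codimension at depth $j$. By the chain rule, the conditional entropies of the leaves sum to $NH(X|S)$. Therefore (F2) gives
$$\sum_xd_m(x)=NH(X|S)+O(N^{1/2+2\eta}). \tag{10}$$

*Regularity of the codimension.* Call a node *unstable* if its defect is at least $1/(3K\ell)$. By (9), there are $O(\ell^{j(1/2+\eta)})$ unstable nodes at depth $j$. By Lemma 3 and (F1), all children of any other node inherit its codimension.

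Take $j=2m/3$, so that $\ell^j=J$. Each unstable node of smaller depth creates $O(1)$ discontinuities, so $d_j$ has $O(J^{1/2+\eta})$ discontinuities. Moreover, $d_m(x)\ne d_j(x)$ only if $x$ lies in an unstable node of depth at least $j$. The number of such $x$ is
$$O\Big(\sum_{j'\ge j}\ell^{j'(1/2+\eta)}N\ell^{-j'}\Big)=O\big((N/J)\,J^{1/2+\eta}\big).$$

*Sampling.* For $o\in[N]$, let $D_j(o)=\sum_rd_j(o+rN)$. This lies in $[0,K]$, since each coordinate is active in one block of a lane. The sum of the codimensions in the lemma is $\sum_iD_m(o_i)$, a sum of independent variables. By (10), its mean is $JH(X|S)+O(N^{1/6+2\eta})$.

The function $D_j$ is constant on the range of $o_i$ for all but $O(J^{1/2+\eta})$ lanes. Also,
$$\sum_i\mathsf P\{D_m(o_i)\ne D_j(o_i)\}=O(J^{1/2+\eta}).$$
The total variance is therefore $O(J^{1/2+\eta})=O(N^{1/3+\eta})$. By Bernstein's inequality, a deviation of $\Delta/2$ has probability at most $2\exp(-cN^{5\eta})$.

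The number of labels with defect above $\varepsilon_N$ is also a sum of independent variables in $[0,K]$. Its mean is $O(N^{1/6+2\eta})$, so it exceeds $\Delta$ with probability at most $\exp(-c\Delta)$. ∎

## Appendix D: Proof of Lemma 2

Extend all subspaces and maps to $\mathbb F_Q$. For an $\mathbb F_Q$-subspace $W$ between $C$ and $D$, define
$$\Gamma(W)=\sum_i\dim\frac W{W\cap V_i}-\phi_\sigma(W)+K\nu\dim W .$$
For fixed $V$, the function $W\mapsto\dim(W\cap V)$ is supermodular. So $\Gamma$ is submodular, and it has a unique smallest minimizer $D'$. Uniqueness makes $D'$ invariant under the coordinatewise map $x\mapsto x^q$. Its reduced echelon basis is therefore defined over $\mathbb F_q$. By (5), $\Gamma(D)<\Gamma(C)$, so $D'\ne C$.

We first prove the claim for one choice of points. Renumber the lanes so that equal subspaces $V_i$ are consecutive. Take $a_i=\zeta^i$, where $\zeta$ generates $\mathbb F_Q^*$.

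Suppose that $g\ne0$ satisfies (6). Let $C'=\ker g$ and $r=\dim(D'/C')\ge1$. Choose a basis $b_1,\dots,b_r$ modulo $C'$ adapted to the images of the subspaces $D'\cap E_\sigma(t)$. By (1), the representatives can be chosen with
$$\sum_l\sigma(b_l)\ge\phi_\sigma(D')-\phi_\sigma(C').$$
Consider the folded Wronskian
$$F(x)=\det\big[g(b_l)(\zeta^ux)\big]_{1\le l\le r,\ u\in[r]} .$$
The polynomials $g(b_l)$ are independent, so a change of basis gives them distinct degrees below $J<Q-1$. The leading coefficient of $F$ is then a nonzero multiple of a Vandermonde determinant. Thus $F\ne0$, and
$$\deg F\le rJ-\phi_\sigma(D')+\phi_\sigma(C').$$

For all but $K\nu$ indices $i$, we have $V_i=\dots=V_{i+r-1}$. At $x=\zeta^i$, every vector of $D'\cap V_i$ then gives a relation among the rows. So $F$ vanishes there to order at least $r-\dim\big(D'/((D'\cap V_i)+C')\big)$. Comparing the number of zeros with the degree gives
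$$\sum_i\dim\frac{D'}{(D'\cap V_i)+C'}-\phi_\sigma(D')+\phi_\sigma(C')+rK\nu\ge0 .$$
The left side equals $\Gamma(D')-\Gamma(C')$. Hence $C'$ is a smaller minimizer, a contradiction.

The conditions (6) form a linear system in at most $KJ$ coefficients, with entries of degree less than $J$ in the points. We have shown that some maximal minor is a nonzero polynomial in the points. Its degree is at most $KJ^2$. By the Schwartz–Zippel lemma, it vanishes at independent uniform points with probability at most $KJ^2/Q$. Conditioning on distinct points at most doubles this bound. ∎

## Appendix E: Complexity

*Posteriors.* The decoder's knowledge in a block is a decreasing chain $Z_0,\dots,Z_{N-1}$ of split subspaces of $B$. In each sub-block of length $\ell^j$, it determines the outputs described by the chain
$$Z^{(j)}_p=Z_{(p+1)\ell^{m-j}-1},\qquad p\in[\ell^j].$$
Put $Z^{(j)}_{-1}=B$. For each sub-block, store the joint posterior of the next unknown outputs, namely those indexed by $Z^{(j)}_{p-1}/Z^{(j)}_p$ at positions $p$. This table has at most $q^K$ entries and does not depend on a choice of basis.

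As in Appendix C, a table at depth $j+1$ is determined by $\ell$ tables at depth $j$ and the known outputs of the current kernels. Computing it takes a sum of at most $q^{K\ell}=O(1)$ terms. Known outputs at depth $j$ are found by inverting completed kernels.

The $N/\ell^j$ tables at depth $j$ change only when $Z^{(j)}$ changes, which happens at most $K\ell^j$ times. The cost is thus $O(N)$ per depth and $O(N\log N)$ per block. The encoder is the one-coordinate case.

*Columns.* Multipoint evaluation and interpolation take $J(\log J)^{O(1)}$ operations in $\mathbb F_Q$. Each of these costs $\theta(\log\theta)^{O(1)}$ operations in $\mathbb F_q$ [23]. This covers the encoder.

For the decoder, choose a basis of $D'$ modulo $C$ adapted to the subspaces $D'\cap E_\sigma(t)$, and subtract the known terms. The system then has at most $K$ unknown polynomials with prescribed degree bounds. It has at most $KJ$ equations of the form $\sum_lv_lg_l(a_i)=y$. Make it homogeneous by multiplying the right sides by an additional unknown $g_0$ of degree less than one.

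By [24, Theorem 1.3], for a bounded number of polynomials, $O(J)$ such conditions and any degree shift, a shift-reduced basis of the solution module can be computed deterministically in $J(\log J)^{O(1)}$ field operations. Take the shift to be minus the degree bounds. The solutions are then spanned by the multiples $x^u p$ of basis rows $p$ that have negative shifted degree. The original system has a unique solution exactly when this space is one-dimensional and is spanned by a vector with $g_0\ne0$.

Each round solves $O(1)$ systems, and there are $O(MN)$ rounds. The total cost is $\theta JNM(\log n)^{O(1)}=n(\log n)^{O(1)}$. ∎
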